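\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\B}{\{0,1\}}\newcommand{\BM}{\{-1,1\}}
\newcommand{\AM}{\mathcal{AM}}\newcommand{\MA}{\mathcal{MA}}
\newcommand{\GHD}{\mathsf{GHD}}\newcommand{\SWAP}{\mathsf{SWAP}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A Cube-Root Law for Arthur-Merlin Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a common random string makes non-interactive proofs for approximate counting in data streams polynomially cheaper. We give an $\AM$ streaming algorithm that approximates the number of \emph{Distinct Elements} within a factor of $1\pm\eps$, with space and proof length $\tilde O(\eps^{-2/3})$. For $\eps=1/\sqrt n$ this is $\tilde O(n^{1/3})$, whereas Gur and Raz proved that $\MA$ algorithms need $\Omega(\sqrt n)$.

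We also prove a matching lower bound, which is conditional. It holds if the sum-of-squares problem of Hurwitz has complexity $N^{1+\Omega(1)}$ over $\F_3$. Under the same assumption, the $\AM$ communication complexity of \emph{Gap Hamming Distance} is $\sqrt n$ up to a logarithmic factor. The main step shows that any polynomially superlinear bound for the algebraic problem improves itself to a sharp geometric inequality. For protocols whose soundness follows from a union bound over the proofs, we prove the tight communication tradeoff unconditionally.
\end{abstract}

\section{Introduction}
A streaming algorithm reads a sequence $\sigma=(a_1,\ldots,a_m)$ over an alphabet $[n]$, in one pass and with little memory. A basic task is to compute $F_0(\sigma)$, the number of distinct elements in the sequence. Approximating $F_0$ within a factor of $1\pm\eps$ takes about $\eps^{-2}$ bits of space for $\eps\ge1/\sqrt n$.

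Gur and Raz \cite{GR13} studied how much of this space can be replaced by a proof from an untrusted party. They gave an algorithm for computing $F_0$ exactly with space $\tilde O(s)$ and a proof of length $\tilde O(w)$, whenever $sw\ge n$. They also proved that $sw=\Omega(n)$ is necessary, even for a $1\pm1/\sqrt n$ approximation.

These two results concern different models. The algorithm is of type $\AM$: the prover and the verifier see a common random string. The lower bound is for type $\MA$, where there is no such string. In this work we show that the lower bound fails in the $\AM$ model, and we identify the tradeoff that replaces it.

\subsection{Arthur-Merlin Communication and \emph{Gap Hamming Distance}}
Lower bounds for approximating $F_0$ come from the \emph{Gap Hamming Distance} problem ($\GHD$). Alice and Bob hold $x,y\in\BM^n$ and must tell $\langle x,y\rangle>\sqrt n$ from $\langle x,y\rangle<-\sqrt n$. Its randomized communication complexity is $\Theta(n)$ \cite{CR11}, and its $\MA$ communication complexity is $\tilde\Theta(\sqrt n)$ \cite{GR13}.

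The $\AM$ model is much harder to analyze. For decades after its introduction \cite{BFS86}, no superlogarithmic lower bound was known in it for an explicit function. This was also the main obstacle to lower bounds for interactive proofs on streams \cite{CCMTV15}.

\subsection{The Crossing Hypothesis}
For a tensor $P(a,b,c,d)$ with indices in $[N]$, let $\rank_{ab|cd}P$ be the rank of the matrix with rows $(a,b)$ and columns $(c,d)$. Our general lower bounds assume the following.

\begin{hypothesis}\label{hyp}
There is $\eta>0$ such that for all large $N$, if $[a=c]\,[b=d]=P(a,b,c,d)+Q(a,b,c,d)$ over $\F_3$, then
\[\rank_{ab|cd}P+\rank_{ad|bc}Q\ \ge\ N^{1+\eta}.\]
\end{hypothesis}

This decomposition problem was studied by Hrube\v s, Wigderson and Yehudayoff \cite{HWY11} in connection with non-commutative circuits. They related it to the classical problem of writing $(\sum_{i\le N}x_i^2)(\sum_{j\le N}y_j^2)$ as a sum of few squares of bilinear forms. Multiplying the identity by $x_ay_bx_cy_d$ and summing expresses that polynomial as a sum of products $fg$ of bilinear forms, and $fg=(f+g)^2+2(f-g)^2$ over $\F_3$. Thus Hypothesis~\ref{hyp} holds if $N^{1+\Omega(1)}$ squares are needed over $\F_3$.

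\subsection{Our Results}
Here $\tilde O$ hides factors polylogarithmic in $m,n,1/\eps$.
\begin{enumerate}
\item \textbf{An algorithm} (Theorem~\ref{thm:de}). Whenever $sw\cdot\min(s,w)\ge\eps^{-2}$, an $\AM$ streaming algorithm with space $\tilde O(s)$ and proof length $\tilde O(w)$ approximates $F_0$ within $1\pm\eps$. If the verifier has free access to the proof, then $sw^2\ge\eps^{-2}$ suffices. This follows from a canonical algorithm for a class of averages (Theorem~\ref{thm:canon}).
\item \textbf{A matching conditional lower bound} (Theorem~\ref{thm:delb}). Under Hypothesis~\ref{hyp}, every $\AM$ streaming algorithm for this problem with space $S$ and proof length $W$ has $SW^2=\Omega(\eps^{-2}/\log^2\eps^{-1})$.
\item \textbf{The complexity of $\GHD$} (Section~\ref{sec:ghd}). For $\log n\le w\le\sqrt n/2$, there is an $\AM$ protocol in which Merlin sends $W=O(w)$ bits and Alice sends $B=O(n/w)$ bits. Under Hypothesis~\ref{hyp}, every such protocol has $W(W+B)=\Omega(n/\log^2n)$. In particular, the $\AM$ communication complexity of $\GHD$ then lies between $\Omega(\sqrt n/\log n)$ and $O(\sqrt n)$. For protocols that are sound by a union bound, $W(W+B)=\Omega(n)$ holds with no assumption.
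\end{enumerate}
The algorithms, and the resulting separation of $\AM$ from $\MA$ streaming, are unconditional. We do not prove Hypothesis~\ref{hyp}, so we fall short of an unconditional lower bound for general protocols. For computing $F_0$ \emph{exactly}, a gap remains between our conditional $\tilde\Omega(n^{1/3})$ and the $\tilde O(\sqrt n)$ of \cite{GR13}.

\subsection{Techniques}
The common random string specifies about $2^w$ random samples, each of size $t$, and Merlin points to an unusually heavy one. The average of a single sample fluctuates by $1/\sqrt t$. The largest of $2^w$ such averages fluctuates only by $1/\sqrt{tw}$. Hence $t=\eps^{-2}/w$ is enough. The weight of the chosen sample is then verified exactly by arithmetization, which requires $sw\ge t$.

For the lower bound, we turn a protocol for $\GHD$ into a decomposition of the linear operator that swaps two registers. One part of the decomposition has somewhat low rank, and the other moves little information between the registers. We picture the swap as two wires that cross in the plane. If the protocol is too good, then for \emph{every} norm on the plane there is a position of the wires in which both parts can be laid out at a smaller total length than the crossing.

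We then show that Hypothesis~\ref{hyp} gives a norm for which this is impossible. Consider a dense mesh of wires, and the least area needed to express it as a sum of a bounded number of planar networks. The hypothesis implies that this area is a positive fraction of the trivial one. The norm of a vector is the \emph{marginal} area of a wire along that vector. No local replacement can improve an optimal mesh, which gives the required inequality. Affine invariance of area shows that the norm is nondegenerate. The value of $\eta$ drops out, and this is why the resulting exponent is sharp.

\subsection{Related Work}
Streams with proofs were introduced in \cite{CCMT14}. Further schemes for $F_0$ appear in \cite{Gho20}. Lower bounds for online provers, who cannot anticipate the stream, appear in \cite{CCGT14,GS24}. Our prover knows the stream in advance, as the model of \cite{GR13} allows.

Selecting an extreme sample is the idea behind Talagrand's random DNF \cite{Tal96} and the approximation of majority by O'Donnell and Wimmer \cite{OW07}. It was used for estimating correlations in \cite{HS19}. We combine it with the arithmetization of \cite{GR13}, which builds on \cite{AW09,Raz87,Smo87}.

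A recent preprint \cite{Sep26} separates $\mathsf{PH}^{cc}$ from $\mathsf{PSPACE}^{cc}$ through the rigidity of the Walsh-Hadamard matrix. We borrow from it the idea of placing indices at the corners of a rectangle and comparing the lengths of a low-rank layout and a sparse layout. We use none of its theorems. Our tight bound needs a small finite field, and any proof of the conclusion of Theorem~\ref{thm:norm} over $\F_3$ would make it unconditional.

Interpolating parity on a short window is due to Alman and Williams \cite{AW17}. Srinivasan \cite{Sri20} combines interpolation with approximate counting in a similar way for polynomial degree. Bounding planar area by cuts goes back to Thompson \cite{Tho79}.

\section{Preliminaries}
\subsection{Communication Complexity}
The yes-inputs of $\GHD$ are the pairs with $\langle x,y\rangle>\sqrt n$, and its no-inputs are those with $\langle x,y\rangle<-\sqrt n$.

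\begin{definition}
Let $W,B\ge1$. In a \emph{$(W,B)$-protocol}, all parties see a random string $r$. Merlin sends a proof $w\in\B^W$ to both players. Alice sends Bob $B$ bits determined by $(r,w,x)$, and Bob deterministically accepts or rejects. The probability over $r$ that some proof is accepted must be at least $2/3$ on yes-inputs and at most $1/3$ on no-inputs.

The protocol is \emph{sound by a union bound} if, on every no-input, the expected number of accepted proofs is at most $1/3$.
\end{definition}

Standard $\AM$ communication protocols allow a two-way deterministic verification. One of total cost $c$ yields a $(c,1)$-protocol: Merlin appends the transcript, and Alice reports whether her part of it is correct.

\subsection{Streaming Complexity}
We use the models of \cite{GR13}. An $\AM$ streaming algorithm has oracle access to a common random string $r$, has private coins, and makes one pass over the input and one over a proof. An $\widehat\AM$ algorithm has free access to the proof. Positions of reading heads count as part of the memory.

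The algorithm has error $\delta$ if for every stream, with probability at least $1-\delta/2$ over $r$, there is a nonempty set of \emph{good} proofs such that:
\begin{enumerate}
\item \textbf{Completeness:} on a good proof, the output has the required accuracy with probability greater than $1-\delta/2$ over the private coins.
\item \textbf{Soundness:} on any other proof, the output is $\bot$ with probability greater than $1-\delta/2$.
\end{enumerate}
The default error is $\delta=1/3$.

\section{The Canonical Approximation Algorithm}
Let $\lambda_1,\ldots,\lambda_k:[m]\times[n]\times\Z_N\to\B$ and $\psi:\B^k\to\B$ be functions that the verifier can evaluate. A stream defines a function $g:\Z_N\to\B$ by
\begin{equation}\label{eq:g}
g(j)=\psi\Big(\bigvee_{i\le m}\lambda_1(i,a_i,j),\ \ldots,\ \bigvee_{i\le m}\lambda_k(i,a_i,j)\Big).
\end{equation}
This covers the Boolean functions of clauses that are summed in \cite{GR13}. In this section $\tilde O$ also hides factors polylogarithmic in $N,k,1/\delta$.

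\begin{theorem}\label{thm:canon}
Let $s,w$ be positive integers with $sw\cdot\min(s,w)\ge\eps^{-2}$. There is an $\AM$ streaming algorithm with error $\delta$, space $\tilde O(sk)$ and proof length $\tilde O(wk)$ that computes the mean of $g$ within an additive $\eps$. For an $\widehat\AM$ algorithm, $sw^2\ge\eps^{-2}$ suffices.
\end{theorem}

We start with the selection of a sample.

\begin{lemma}\label{lem:select}
Let $p\in[1/3,2/3]$ and $L\ge1$, let $v\ge1$ satisfy $\eps v\le1/4$, and put $t=\lceil L/(\eps^2v)\rceil$. There are integers $\theta$ and $\kappa=O(Lv+\log t)$ for which the following holds for every $g:\Z_N\to\B$, with mean $\mu$.

Choose $J_0,\ldots,J_\kappa\in\Z_N^t$ uniformly and independently. For a \emph{selector} $z\in\B^\kappa$ put $J(z)=J_0+\sum_iz_iJ_i$, and call $z$ \emph{heavy} if $\sum_{u\le t}g(J(z)_u)\ge\theta$.
\begin{enumerate}
\item If $\mu\ge p$, a heavy selector exists with probability at least $1-e^{-L}$.
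\item If $\mu\le p-\eps$, the expected number of heavy selectors is at most $e^{-L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\zeta=\eps v$, $\theta=\lceil t(p+\zeta)\rceil$ and $\pi(\mu)=\Pr[\mathrm{Bin}(t,\mu)\ge\theta]$. Since $1/t\le\zeta/4$, we have $\theta/t\le p+5\zeta/4<1$. Let $D$ denote binary relative entropy. Then $D(\theta/t\,\|\,p)\le(\theta/t-p)^2/(p(1-p))\le8\zeta^2$, and $t\zeta^2\le2Lv$. Hence
\[\pi(p)\ \ge\ \frac{e^{-tD(\theta/t\,\|\,p)}}{t+1}\ \ge\ \frac{e^{-16Lv}}{t+1}.\]
For $p'=p-\eps$ and $\theta\le i\le t$,
\[\ln\frac{\Pr[\mathrm{Bin}(t,p)=i]}{\Pr[\mathrm{Bin}(t,p')=i]}=tD(p\|p')+(i-tp)\ln\frac{p(1-p')}{p'(1-p)}\ \ge\ t\zeta\cdot4\eps\ \ge\ 4L.\]
So $\pi(p')\le e^{-4L}\pi(p)$. Choose $\kappa$ with $e^L\le2^\kappa\pi(p)<2e^L$. The expected number of heavy selectors is $2^\kappa\pi(\mu)$, and $\pi$ is increasing. This gives the second item. The samples $J(z)$ are pairwise independent, so the first item follows from Chebyshev's inequality.
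\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
Add to the domain $N$ points on which $g=0$ and $N$ points on which $g=1$. The new function still has the form (\ref{eq:g}), with two extra disjunctions that flag the new points, and its mean $\mu$ lies in $[1/3,2/3]$. After shrinking $\eps$ by a constant factor, we may assume that $\eps\le1/4$, that $1/(3\eps)$ is an integer, and that it suffices to find $\mu$ within $2\eps$.

Let $w_0=\min(s,w)$ in the $\AM$ case and $w_0=w$ in the $\widehat\AM$ case. Put $v=\min(w_0,1/(4\eps))$ and $L=\ln(8/(\eps\delta))$. Then $t=O(Lsw)$.

\emph{The header.} Divide $[1/3,2/3]$ into intervals $[p,p+\eps]$. For each interval, the common string contains two instances of Lemma~\ref{lem:select}: one for $g$ with parameter $p$, and one for $1-g$ with parameter $1-p-\eps$. The proof begins with an interval and a selector for each of its two instances. By a union bound, except with probability $\delta/4$, an interval containing $\mu$ has heavy selectors in both instances, and every interval that has them satisfies $p-\eps<\mu<p+2\eps$.

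The header has $\tilde O(w_0)$ bits. The verifier stores it in the $\AM$ case, and rereads it in the $\widehat\AM$ case. Either way he can compute any coordinate of $J(z)$ in logarithmic extra space.

\emph{Counting.} It remains to verify $\sum_ug(J(z)_u)$ for each of the two selectors. We follow \cite{GR13}. Let $\mathcal Q$ be a set of primes of size $O(\log t)$ whose product exceeds $t$, and let $\ell=\lceil\log(4Nk|\mathcal Q|/\delta)\rceil$. For $q\in\mathcal Q$, take uniform $\rho_{l,i}\in\F_q$ from the common string, for $l\le\ell$ and $i\le m$, and put
\[Y_{c,l}(j)=\sum_{i\le m}\rho_{l,i}\,\lambda_c(i,a_i,j).\]
Except with probability $\delta/4$, for all $q,c,j$ simultaneously,
\begin{equation}\label{eq:or}
\bigvee_i\lambda_c(i,a_i,j)=1-\prod_{l\le\ell}\big(1-Y_{c,l}(j)^{q-1}\big).
\end{equation}
This event concerns the whole domain, so no choice of a selector can spoil it. Substituting (\ref{eq:or}) into the multilinear extension of $\psi$ gives $g(j)=\Psi_q(Y(j))$ over $\F_q$, where $\deg\Psi_q\le k\ell q$.

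Arrange the sample as an array $j_{x,y}$ with $w$ rows and $\lceil t/w\rceil$ columns, padding it with points on which $g=0$. Identify the rows with elements of an extension field of $\F_q$, of polynomially bounded size exceeding $4wk\ell q/\delta$. Let $\tilde Y_{c,l}(X,y)$ be the polynomial of degree less than $w$ in $X$ that equals $Y_{c,l}(j_{x,y})$ at row $x$. Merlin sends the coefficients of
\[\omega_q(X)=\sum_y\Psi_q\big(\tilde Y(X,y)\big),\]
which has degree at most $wk\ell q$.

The verifier picks a private random field element $\xi$ and maintains all the values $\tilde Y_{c,l}(\xi,y)$. Each is a sum of contributions of single stream elements, so this takes space $\tilde O(sk)$. As he reads the claimed polynomial, he computes its value at $\xi$ and its sum over the rows. He rejects if the value differs from $\omega_q(\xi)$. A false polynomial survives with probability less than $\delta/2$.

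The true sums give the count modulo every $q\in\mathcal Q$, and hence the count itself. The verifier outputs $p$ if both selectors are heavy, and $\bot$ otherwise. The good proofs are those with heavy selectors and true polynomials.
\end{proof}

\section{The Cost of a Crossing}
In this section and the next, tensors are over $\F_3$, and $m$ is a parameter that tends to infinity.

A \emph{layout} $G$ is a finite graph whose vertices are points of the plane and whose edges have positive weights. An edge of weight $\omega$ gives each of its endpoints a string of $\lceil\omega m\rceil$ bits. Let $T_m(G)$ be the indicator that the two strings of every edge agree. It is a tensor with one factor for each vertex.

Layouts $G_1,\ldots,G_r$ on the same vertices as $G$ \emph{cover} $G$ if there is a constant $K$ such that, for all large $m$, the tensor $T_m(G)$ is a sum of at most $K$ tensors, each obtained from some $T_m(G_i)$ by applying a linear map at every vertex. Isolated vertices are allowed. For example, an edge is covered by a path with the same endpoints and weight.

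Given a norm, let $\|G\|$ be the sum over the edges of weight times length.

\begin{theorem}\label{thm:norm}
Under Hypothesis~\ref{hyp}, there is a norm on $\R^2$ such that $\|G\|\le\max_i\|G_i\|$ whenever $G_1,\ldots,G_r$ cover $G$.
\end{theorem}

\subsection{Planar Networks}
A \emph{network} in a convex polygon is a multigraph drawn in it without crossings. Some ends of edges, called \emph{legs}, lie at distinct boundary points instead of at vertices. Every edge carries a bit, and every vertex carries a function from the bits on its edges to $\F_3$. The network computes a function of the bits on the legs: the sum, over all consistent assignments to the edges, of the product of the vertex functions. Its \emph{area} is $\sum_v\deg(v)^2$.

A \emph{drawing} is defined in the same way, except that edges may cross. It becomes a network when each crossing is replaced by a vertex of degree four that equates opposite edges. We perturb drawings slightly, when needed, to put them in general position.

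For a nonzero $u\in\R^2$, a \emph{$u$-family} with discrepancy $\Delta$ is a set of lines parallel to $u$, such that every segment with displacement $p$ meets $|\det(u,p)|\pm\Delta$ of them. A \emph{medium} is a finite list $U$ of nonzero vectors. A \emph{$\Delta$-pattern} of $U$ is a disjoint union of such families, one for each vector of $U$. Within a convex polygon, the chords of a pattern form a drawing with no vertices.

Let $|\Omega|$ denote the Lebesgue measure of a polygon. In the dilate $R\Omega$ of a fixed polygon, a $u$-family and a $v$-family have $|\det(u,v)||\Omega|R^2+O(R)$ crossings.

\begin{definition}
The \emph{cost} $\phi(U)$ is the infimum of the numbers $a$ with the following property. For every $\Delta$ there is $K$ such that, for all large $R$, the tensor of every $\Delta$-pattern of $U$ in an axis-parallel square of side $R$ is a sum of at most $K$ networks, each of area at most $aR^2$.
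\end{definition}

The pattern itself shows that $\phi(U)$ is finite.

\begin{lemma}\label{lem:patch}
Divide a convex polygon $\Omega$ into finitely many convex polygons. Call some of them exceptional, and assign media $U_j$ to the others, $\Omega_j$. Fix $\Delta$, $a_0$ and $a>a_0+\sum_j\phi(U_j)|\Omega_j|$. There is $K$ such that the following holds for all large $R$. If a drawing in $R\Omega$ is a $\Delta$-pattern of $U_j$ in each $R\Omega_j$, and has area at most $a_0R^2$ in the exceptional part, crossings included, then its tensor is a sum of at most $K$ networks of area at most $aR^2$.
\end{lemma}
\begin{proof}
Pack finitely many disjoint axis-parallel squares into each $\Omega_j$, leaving a remainder of small measure. The crossings in the remainder contribute an arbitrarily small multiple of $R^2$ to the area. In each square, substitute a sum of networks given by the definition of $\phi(U_j)$. The tensor of the drawing is linear in the tensor of each square, so we may multiply out. The number of terms does not depend on $R$.
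\end{proof}

\begin{lemma}\label{lem:phi}
The cost has the following properties.
\begin{enumerate}
\item $\phi(AU)=|\det A|\,\phi(U)$ for every invertible linear map $A$.
\item $\phi(U)\le\phi(U,v)$. Negating a vector, or splitting it into a sum of two positive multiples of itself, does not change $\phi$.
\item $\phi(U,u+v)\le\phi(U,u,v)$ for linearly independent $u,v$.
\item Under Hypothesis~\ref{hyp}, $\phi(e_1,e_2)\ge\eta^2$ for the standard basis $e_1,e_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $A/|\det A|$ takes patterns of $U$ bijectively to patterns of $AU$. The preimage of the unit square has measure $|\det A|$. Lemma~\ref{lem:patch} gives $\phi(AU)\le|\det A|\phi(U)$. Apply this also to $A^{-1}$.

(2) An unwanted chord is removed by capping its two legs with vertices that force the bit $0$. Doing so for a whole family adds area $O(R)$. The union of two parallel families is a family. Conversely, a family splits in proportions $c$ and $1-c$ with bounded discrepancy: put its $i$'th line in the first part when $\lfloor(i+1)c\rfloor>\lfloor ic\rfloor$.

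(3) By (1), assume $u=(1,1)$ and $v=(1,-1)$. Take a pattern of $(U,u+v)$ in $[0,R]^2$. Let $1/(2h)$ be a large integer, and let $z(x)$ be the distance from $x$ to the nearest multiple of $2hR$. Consider the lines $y=c$ of the $(u+v)$-family with $hR<c<(1-h)R$. Replace them alternately by the curves $y=c+z(x)$ and $y=c-z(x)$. Their endpoints do not move, so the tensor is unchanged.

Between the heights $2hR$ and $(1-2h)R$, each of the $1/h$ vertical strips now contains a pattern of $(U,u,v)$. The two remaining bands contain $O(hR^2)$ crossings. Apply Lemma~\ref{lem:patch} and let $h\to0$.

(4) Suppose $\phi(e_1,e_2)<a_1<\eta^2$. A grid of $R$ horizontal and $R$ vertical chords computes $[a=c][b=d]$, where $a,b,c,d\in\B^R$ are the left, top, right and bottom legs. For large $R$, this is a sum of $K=O(1)$ networks of area at most $a_1R^2$.

Fix one of them. Let $F$ be its maximum number of edge-disjoint left-right paths, and $F'$ its maximum number of edge-disjoint top-bottom paths. Every path of the first kind shares a vertex with every path of the second kind. Hence $FF'\le\sum_v\deg(v)^2$. By symmetry, assume $F\le\sqrt{a_1}R$.

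By Menger's theorem, a cut of $F$ edges separates the left legs from the right legs. The tensor has rank at most $2^F$ across the induced partition of the legs. Say that the left side contains $\beta$ top legs and $\beta'$ bottom legs. Moving one leg across a partition at most doubles the rank, so
\[\rank_{ab|cd}\le2^{F+(R-\beta)+\beta'},\qquad\rank_{ad|bc}\le2^{F+\beta+(R-\beta')}.\]
One of these is at most $2^{R+F}$. Group the networks accordingly into $P$ and $Q$. With $N=2^R$, the two ranks sum to at most $KN^{1+\sqrt{a_1}}$, contrary to the hypothesis.
\end{proof}

\subsection{Marginal Costs}
Fix a finite set $E$ of pairwise non-parallel unit vectors that contains $e_1,e_2$. For $\lambda\in\R_{>0}^E$ let $f(\lambda)=\phi((\lambda_ee)_{e\in E})$. This function is monotone and homogeneous of degree two, so it is locally Lipschitz.

By Rademacher's theorem, $f$ is differentiable at some $\lambda$ with $\lambda_{e_1},\lambda_{e_2}\in(1,2)$ and $\sum_e\lambda_e\le5$. Fix such a $\lambda$. By Lemma~\ref{lem:phi}, $f(\lambda)>0$. Define
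\[\nu(te)=|t|\,\frac{\partial_ef(\lambda)}{f(\lambda)}\qquad(e\in E,\ t\in\R).\]

\begin{lemma}\label{lem:nondeg}
We have $\nu(e_1),\nu(e_2)\le2$, and $\nu(z)\ge1/5$ for every $z\in E$.
\end{lemma}
\begin{proof}
Let $1_e$ denote a coordinate vector of $\R^E$, and let $\xi>0$. The first claim follows from $f(\lambda+\xi1_e)\le(1+\xi/\lambda_e)^2f(\lambda)$.

For the second, let $A=I+\xi zz^T$. It has determinant $1+\xi$, and it maps $\lambda_ee$ to $\lambda_ee+\xi\lambda_e\langle e,z\rangle z$. Split each of these sums by Lemma~\ref{lem:phi}, and merge the multiples of $z$. We obtain $(1+\xi)f(\lambda)\le f(\lambda+5\xi1_z)$. Now let $\xi\to0$.
\end{proof}

For a layout whose edges are parallel to vectors of $E$, define $\nu(G)$ in the same way as $\|G\|$.

\begin{lemma}\label{lem:move}
If $G_1,\ldots,G_r$ cover $G$, and all their edges and those of $G$ are parallel to vectors of $E$, then $\nu(G)\le\max_i\nu(G_i)$.
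\end{lemma}
\begin{proof}
Scale the layouts into the interior of the unit square. Fix a small $\xi>0$, and then a small $h>0$. The \emph{ribbon} of an edge is the rectangle of width $h$ that has the edge as its central axis.

Put an exceptional square of side $O(h)$ around every vertex and every intersection of two non-parallel edges. We choose these squares to contain the short sides of the ribbons, and all overlaps between ribbons of edges that are not collinear.

Dilate the picture by $R$, and take any $\Delta$-pattern of the medium $(\lambda_ee)$. For each edge of $G$, with direction $e$ and weight $\omega$, choose a $\xi\omega e$-subfamily of the pattern. Since $\xi$ is small, these subfamilies can be chosen disjoint. Cut out of each subfamily its $\xi\omega hR+O(1)$ segments in the ribbon of its edge.

For a suitable integer $m=\xi hR+O(1)$, the removed segments compute $T_m(G)$ with $O(1)$ surplus bits fixed to zero. So we may replace them by a sum of boundedly many terms, each obtained from some $T_m(G_i)$ by linear maps at the vertices.

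We draw such a term as follows. In the ribbon of each edge of $G_i$, of weight $\omega$, insert $\lceil\omega m\rceil$ equally spaced segments parallel to the edge. At each vertex of the layout place one network vertex that carries the linear map. Join it by straight segments to the corresponding loose ends, old and new.

Each exceptional square now contains $O(hR)$ segments and at most one vertex, of degree $O(hR)$. The total area of these squares is therefore $O(h^2R^2)$. Elsewhere the drawing is a pattern on each piece of a fixed subdivision into convex polygons. Outside the ribbons, its weights are $\lambda$. In a ribbon of direction $e$, its weights are $\lambda+\xi d_i1_e$, where $d_i$ is the weight of $G_i$ minus the weight of $G$ at that place along the axis.

The original pattern was arbitrary, so Lemma~\ref{lem:patch} gives
\[f(\lambda)\ \le\ f(\lambda)+h\max_i\int\big(f(\lambda+\xi d_i1_e)-f(\lambda)\big)+O(h^2).\]
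The integral is with respect to length, over the union of the edges. Letting $h\to0$ shows that the maximum is nonnegative. Dividing it by $\xi f(\lambda)$ and letting $\xi\to0$ gives $\max_i(\nu(G_i)-\nu(G))\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
An edge is covered by a path of two edges. So by Lemma~\ref{lem:move}, $\nu$ satisfies the triangle inequality where it is defined. Together with Lemma~\ref{lem:nondeg} this gives $\|z\|_2/5\le\nu(z)\le2\|z\|_1$.

Let $E$ increase to include all rational directions, and pass to a subsequence along which $\nu(z)$ converges for every $z\in\mathbb Q^2$. The limit extends to a norm on $\R^2$. Lemma~\ref{lem:move} gives the required inequality for layouts with rational vertices. Covering does not depend on the positions of the vertices, so the general case follows by continuity.
\end{proof}

\section{The AM Communication Complexity of \emph{Gap Hamming Distance}}\label{sec:ghd}
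\subsection{Lower Bound}
\begin{theorem}\label{thm:ghd}
Under Hypothesis~\ref{hyp}, every $(W,B)$-protocol for $\GHD$ satisfies $W(W+B)=\Omega(n/\log^2n)$. In particular, the $\AM$ communication complexity of $\GHD$ is $\Omega(\sqrt n/\log n)$.
\end{theorem}

Let $V$ be the $\F_3$-space with basis $\B^m$, and let $\SWAP$ be the operator on $V\otimes V$ that exchanges the two factors. An operator is \emph{local} if it has the form $A\otimes A'$.

An \emph{$(\alpha,\beta)$-stage} is a diagonal operator that multiplies the basis vector $(x,y)$ by $M(x,y)$, where the matrix $M$ is a sum of at most $2^{\alpha m-1}$ matrices $M_j$, each with at most $2^{\lfloor\beta m\rfloor}$ distinct rows.

\begin{lemma}\label{lem:swap}
Assume Hypothesis~\ref{hyp}. Fix $K$ and $0<\tau\le1/20$. For $l=1,\ldots,6$ fix $\alpha_l,\beta_l>0$ with
\[\alpha_l+\beta_l\le10^{-3},\qquad\alpha_l(\alpha_l+\beta_l)\le10^{-5}\tau.\]
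It is impossible that for all large $m$ we have $\SWAP=Q+P_1+\cdots+P_K$, where $\rank Q\le2^{(2-\tau)m}$ and each $P_i$ is a product of local operators and six stages, the $l$'th of which is an $(\alpha_l,\beta_l)$-stage.
\end{lemma}
\begin{proof}
Take the norm of Theorem~\ref{thm:norm}. Put $\theta=\tau/8$, $g(v)=\|(1,v)\|$, and
\[D(v,h)=g(v+h)+g(v-h)-2g(v).\]
The function $g$ is convex, Lipschitz, bounded away from zero, and tends to infinity with $|v|$. Hence $\sup_vD(v,h)/g(v)$ is continuous in $h$, vanishes at $0$, and is unbounded. Choose $h$ at which it equals $\theta$. The supremum is attained at some $v_0$.

The conclusion of Theorem~\ref{thm:norm} is preserved by linear changes of coordinates and by scaling. So we may assume $v_0=0$, $h=1$ and $g(0)=1$. Write $d(k)=D(0,k)$. Then $d(1)=\theta$, and for a positive integer $k$, convexity gives
\[d(k)=\sum_{|i|<k}(k-|i|)D(i,1)\le\theta\sum_{|i|<k}(k-|i|)g(i)\le\theta k^2\big(1+d(k)/2\big).\]
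Therefore
\begin{equation}\label{eq:quad}
d(k)\le2\theta k^2\qquad\text{whenever }\theta k^2\le1.
\end{equation}

Place the input and output of the first register at $(0,0)$ and $(1,0)$, and those of the second at $(0,1)$ and $(1,1)$. Then $\SWAP=T_m(G)$, where $G$ consists of the two diagonals, each of weight one. We have $\|G\|=g(1)+g(-1)=2+\theta$. We show that a decomposition as in the lemma would cover $G$ by two shorter layouts.

\emph{The layout for $Q$.} Bring both inputs to $(1/4,1/2)$. Join this point to $(3/4,1/2)$ by an edge of weight $2-\tau$, and join the latter point to both outputs. A rank factorization of $Q$ gives the maps at the two inner vertices. By (\ref{eq:quad}) the total length is
\[\tfrac12\big(g(2)+g(-2)\big)+\tfrac12(2-\tau)\ \le\ 2+4\theta-\tau/2\ =\ 2.\]

\emph{The layout for the $P_i$.} Run the two registers along the horizontal sides of the square, at total length $2$. Local operators are applied at vertices on the way.

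Consider an $(\alpha,\beta)$-stage, and let $b=\lfloor\beta m\rfloor$. For each $j$, divide every class of equal rows of $M_j$ into as few blocks of size at most $2^{m-b}$ as possible. There are at most $2^{b+1}$ blocks. We implement the stage with three vertices.
\begin{enumerate}
\item At a point $(t,0)$, map $x$ to $\sum_j(j,\text{block of }x)\otimes(\text{position of }x\text{ in its block})$.
\item Send the first factor, on an edge of weight $\alpha+\beta$, to $(t+1/k,1)$. This factor and $y$ determine $M_j(x,y)$. Multiply by that value, and send the factor on to $(t+2/k,0)$.
\item Send the second factor directly to $(t+2/k,0)$, on an edge of weight $1-\beta$. There, map the two factors back to $x$.
\end{enumerate}
The effect is multiplication by $\sum_jM_j(x,y)$. The length of the layout increases by
\[(\alpha+\beta)\frac{g(k)+g(-k)}k-\frac{2\beta}k=\frac{2\alpha}k+(\alpha+\beta)\frac{d(k)}k.\]
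Take $k=\max(12,\lceil48\alpha/\theta\rceil)$. Since $\theta\le1/160$ and $\alpha^2\le8\cdot10^{-5}\theta$, we have $\theta k^2\le1$. By (\ref{eq:quad}), the increase is at most
\[\theta/24+24(\alpha+\beta)\theta+96\alpha(\alpha+\beta)<\theta/12.\]
Since $k\ge12$, the six stages fit one after another. The total length is less than $2+\theta/2$.

Both layouts are shorter than $G$, which contradicts Theorem~\ref{thm:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghd}]
Fix a large $n$ and a $(W,B)$-protocol. Let $h_2$ be the binary entropy function, and put
\[\gamma=22/\sqrt n,\qquad\tau=2\cdot10^5\,h_2(5\gamma)^2=\Theta(\log^2n/n).\]
Suppose that $\tau W(W+B)\le10^{-11}$. We keep $n$ fixed, let $m\to\infty$, and construct a decomposition that Lemma~\ref{lem:swap} forbids. For $x,y\in\B^m$ let $Z=\sum_jx_jy_j$, as an integer.

\emph{Approximate thresholds.} Fix $t\in[0,1]$. Using common randomness, the players form an instance of $\GHD$ with $n$ independent coordinates. With probability $1/2$, a coordinate is a public pair of signs whose product has mean $-t$. Otherwise they pick a random $j\in[m]$. Alice uses $+1$ if $x_j=1$ and a random sign if not. Bob does the same with $y_j$ and an independent sign.

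The inner product has mean $n(Z/m-t)/2$ and variance at most $n$. So with probability at least $0.99$ we get a yes-input if $Z/m\ge t+\gamma$, and a no-input if $Z/m\le t-\gamma$.

Run the protocol on this instance, and let $A_w(x,y)\in\B$ indicate that the proof $w$ is accepted. For fixed randomness, the matrix $A_w$ has at most $2^B$ distinct rows. Following \cite{Raz87}, replace $\bigvee_wA_w$ by
\[1-\prod_{l=1}^3\Big(1-\big(\textstyle\sum_wc_{l,w}A_w\big)^2\Big),\]
with uniform $c_{l,w}\in\F_3$. This expression is Boolean, has degree six, and errs with probability at most $1/27$.

Let $\Theta$ be the majority of $q=\lceil50\tau m\rceil$ independent copies of the whole construction. Call it \emph{correct} at $(x,y)$ unless it is $0$ and $Z/m\ge t+\gamma$, or it is $1$ and $Z/m\le t-\gamma$. In these two ranges, each copy gives the desired answer with probability at least $0.619$. By Hoeffding's inequality, $\Theta$ is incorrect at a given pair with probability at most $2^{-q/25}\le2^{-2\tau m}$.

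Expand the majority as a multilinear polynomial. Then $\Theta$ is a linear combination of at most $(2^W+1)^{6q}\le2^{12qW}$ monomials in the acceptance bits, each with at most $2^{6qB}$ distinct rows. So for large $m$ it defines a $(601\tau W,\,301\tau B)$-stage.

\emph{Parity.} Let $I=\lfloor1/(2\gamma)\rfloor$ and $t_i=2i\gamma$. For $1\le i\le I$ let $\Theta_i$ be the construction above for the threshold $t_i$. Put $\Theta_0=1$ and $\Theta_{I+1}=0$. Fix the randomness so that $\Theta_1,\ldots,\Theta_I$ are all correct outside a set of at most $I2^{(2-2\tau)m}$ pairs. Outside this set, $\Theta_i\ne\Theta_{i+1}$ implies that $Z$ lies in the window $t_i-\gamma<Z/m<t_{i+1}+\gamma$.

By Newton interpolation, $(-1)^Z$ agrees on this window with an integer-valued polynomial $p_i(Z)$ of degree at most $4\gamma m$. Such a polynomial is an integer combination of the functions
\[\binom Zd=\sum_{|S|=d}\ \prod_{j\in S}x_j\prod_{j\in S}y_j,\qquad d\le4\gamma m.\]
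Each summand has at most two distinct rows. So for large $m$, the reduction of $p_i$ modulo $3$ defines an $(h_2(5\gamma),h_2(5\gamma))$-stage. The differences $\Theta_i-\Theta_{i+1}$ sum to one, and hence outside the exceptional set
\begin{equation}\label{eq:parity}
(-1)^Z=\sum_{i=0}^I(\Theta_i-\Theta_{i+1})\,p_i(Z).
\end{equation}

\emph{The swap.} Let $H$ be the diagonal operator with entries $(-1)^Z$. The Walsh-Hadamard matrix is invertible over $\F_3$. Conjugating $H$ by it on the second register gives the map $(x,y)\mapsto(x,x\oplus y)$. Conjugating on the first register gives $(x,y)\mapsto(x\oplus y,y)$. Three such maps compose to $\SWAP$.

Replace each of the three occurrences of $H$ by the right side of (\ref{eq:parity}). This changes the product by an operator of rank at most $3I2^{(2-2\tau)m}\le2^{(2-\tau)m}$. The new product is a sum of $(2I+2)^3$ products of local operators and six stages. The choice of $\tau$ and the assumption $\tau W(W+B)\le10^{-11}$ ensure that both kinds of stages satisfy the conditions of Lemma~\ref{lem:swap}. This is a contradiction.
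\end{proof}

\subsection{An Unconditional Lower Bound}
\begin{theorem}\label{thm:union}
Every $(W,B)$-protocol for $\GHD$ that is sound by a union bound satisfies $W(W+B)=\Omega(n)$.
\end{theorem}
\begin{proof}
Suppose that $W(W+B)=o(n)$ along a sequence of lengths. Let $\mu$ denote the uniform measure, and let $\mu_\gamma$ be the measure on pairs with independent coordinates of correlation $\gamma$. Put $a=B+W+10$ and $b=W+10$. Call a rectangle $X\times Y$ \emph{large} if $\mu(X)\ge2^{-a}$ and $\mu(Y)\ge2^{-b}$.

The two-set hypercontractive inequality \cite{OD14} and its reverse \cite{MORSS06} state that for $\rho,\rho'\in(0,1)$ with $\rho\rho'\ge\gamma^2$,
\[\mu(X)^{\frac1{1-\rho}}\mu(Y)^{\frac1{1-\rho'}}\ \le\ \mu_\gamma(X\times Y)\ \le\ \mu(X)^{\frac1{1+\rho}}\mu(Y)^{\frac1{1+\rho'}}.\]
Fix a real $\lambda\ne0$. Take $\gamma=\tanh(\lambda/\sqrt n)$, $\rho=|\gamma|\sqrt{b/a}$ and $\rho'=|\gamma|\sqrt{a/b}$. Both $\rho$ and $\rho'$ are $o(1)$. For a large rectangle we obtain
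\[\frac{\mathbb E_{X\times Y}\,e^{\lambda\langle x,y\rangle/\sqrt n}}{\cosh^n(\lambda/\sqrt n)}=\frac{\mu_\gamma(X\times Y)}{\mu(X\times Y)}=e^{\pm O(|\gamma|\sqrt{ab})}=1+o(1).\]
By convergence of moment generating functions, $\langle x,y\rangle/\sqrt n$ tends to a standard Gaussian along every sequence of large rectangles. So, uniformly over large rectangles, the fractions of yes-inputs and of no-inputs both tend to the same constant $c>0.158$.

For each $r$ and each proof, the accepted pairs form at most $2^B$ rectangles with disjoint sets of rows. Summed over all proofs, the rectangles that are not large have measure at most $2^{-9}$. By completeness, the expected total yes-measure of the large rectangles is at least $2c/3-2^{-9}-o(1)$. By soundness, their expected total no-measure is at most $c/3+o(1)$. But the ratio of these two quantities tends to one, a contradiction.
\end{proof}

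\subsection{Upper Bound}
\begin{theorem}
For $\log n\le w\le\sqrt n/2$, the problem $\GHD$ has an $(O(w),O(n/w))$-protocol that is sound by a union bound.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:select} to $g(j)=[x_j=y_j]$, with $p=1/2$, $\eps=1/(2\sqrt n)$, $L=2$ and $v=w$. Merlin sends a selector. Alice sends her $t=O(n/w)$ bits in the selected sample, and Bob accepts if the selector is heavy.
\end{proof}

\section{The AM Streaming Complexity of \emph{Distinct Elements}}
\subsection{Upper Bound}
\begin{theorem}\label{thm:de}
Let $0<\eps\le1/2$, and let $s,w$ be positive integers with $sw\cdot\min(s,w)\ge\eps^{-2}$. There is an $\AM$ streaming algorithm that approximates $F_0$ within a factor of $1\pm\eps$, with space $\tilde O(s)$ and proof length $\tilde O(w)$. For an $\widehat\AM$ algorithm, $sw^2\ge\eps^{-2}$ suffices.
\end{theorem}
\begin{proof}
Put $\eps'=\eps/100$ and $\Lambda=\lceil\log n\rceil+1$. For each level $\ell\in[\Lambda]$, the common string specifies $N=O(\eps^{-2}\log(2\Lambda))$ independent sets $S_j\subseteq[n]$. Each set contains each element independently with probability $2^{-\ell}$. Let $g_\ell(j)=\bigvee_i[a_i\in S_j]$, and put $p_\ell(F)=1-(1-2^{-\ell})^F$. With probability at least $0.95$, the mean of every $g_\ell$ is within $\eps'$ of $p_\ell(F_0)$.

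Run Theorem~\ref{thm:canon} on all levels in parallel, with accuracy $\eps'$ and error $1/(20\Lambda)$, placing all the headers at the start of the proof. Output $\bot$ if any run does. Otherwise, output an $F\in[n]$ for which every $p_\ell(F)$ is within $3\eps'$ of its estimate. The value $F_0$ qualifies with room to spare, so logarithmically many bits of precision suffice to find one.

The output satisfies $|p_\ell(F)-p_\ell(F_0)|\le\eps/20$ for all $\ell$. Take the level with $2F_0\le2^\ell<4F_0$. There $p_\ell(F)=1-e^{-cF/F_0}$ with $1/4\le c\le\ln2$. If $|F/F_0-1|>\eps$, then
\[|p_\ell(F)-p_\ell(F_0)|\ \ge\ e^{-c}(1-e^{-c\eps})\ \ge\ \eps/16,\]
which is impossible.
\end{proof}

Taking $\eps=1/\sqrt n$ and $s=w=\lceil n^{1/3}\rceil$ gives total cost $\tilde O(n^{1/3})$. Every $\MA$ streaming algorithm for the same task has total cost $\Omega(\sqrt n)$ \cite{GR13}.

\subsection{Lower Bound}
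\begin{theorem}\label{thm:delb}
Assume Hypothesis~\ref{hyp}, and let $m,n\ge\eps^{-2}$. Every $\AM$ or $\widehat\AM$ streaming algorithm that approximates $F_0$ within a factor of $1\pm\eps$, with space $S\ge1$ and proof length $W\ge1$, satisfies
\[SW^2=\Omega\big(\eps^{-2}/\log^2\eps^{-1}\big).\]
\end{theorem}
\begin{proof}
Let $k=\lfloor1/(16\eps^2)\rfloor$, and let $x,y\in\BM^k$ be an instance of $\GHD$. As in \cite{GR13}, form the stream of the pairs $(i,x_i)$ followed by the pairs $(i,y_i)$, and pad it by repetition. Then $F_0=(3k-\langle x,y\rangle)/2$. A correct output has additive error at most $2\eps k\le\sqrt k/2$. It is therefore below $3k/2$ on yes-inputs and above $3k/2$ on no-inputs.

Add $O(W)$ independent sequences of private coins to the common string. Given a proof, Alice runs the algorithm on her part of the stream with each sequence, and sends Bob the resulting memory states. Bob completes the runs, and accepts if most of them output a number below $3k/2$.

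With probability at least $5/6$, the original common string is one for which good proofs exist and all other proofs are rejected with probability greater than $5/6$. Condition on this event. On a yes-input, a good proof is then accepted with probability at least $0.99$. On a no-input, each proof is accepted with probability at most $2^{-W}/200$. This is an $(O(W),O(SW))$-protocol for $\GHD$ on $k$ bits, and Theorem~\ref{thm:ghd} applies.
\end{proof}

\end{document}
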